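\documentclass[aps,prl,reprint,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dw}{{\downarrow}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eff}{\text{eff}}
\newcommand{\kF}{k_\text{F}}
\newcommand{\ns}{n_\text{str}}
\newcommand{\tB}{\tau_\text{B}}
\newcommand{\rt}{\rho^\text{t}}
\newcommand{\para}[1]{\noindent\emph{\textbf{#1---}}}

\begin{document}

\title{Exact Frequencies of Hydrodynamic Bloch Oscillations in the Yang-Gaudin Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity pulled through a one-dimensional quantum gas can oscillate rather than accelerate, with a period fixed by the density of the host. At finite impurity density, generalized hydrodynamics predicts that these Bloch oscillations survive with a modified period, so far known only numerically or in limiting cases.
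Here, we solve the hydrodynamic equation of the driven Yang-Gaudin gas for every repulsive coupling, temperature, and nonzero polarization, retaining all magnon bound states.
We prove that the evolution is a Galilean boost combined with a linear flow on a torus, and we obtain all its frequencies in closed form. The oscillations are undamped, and the mean displacement of the impurities from the center of mass stays bounded.
In thermal states, the ratio of the chemical-potential imbalance to the temperature fixes the period within a factor of two at any coupling, and the period diverges as the gas becomes unpolarized. The solution extends to two-component bosons.
\end{abstract}

\maketitle

\para{Introduction.}
A one-dimensional quantum liquid of density $n$ can absorb a momentum $2\hbar\kF$, with $\kF=\pi n$, at no cost in energy. The dispersion law of an impurity immersed in it is therefore periodic, and a weak force $F$ drives Bloch oscillations of period $\tB=2\hbar\kF/F$ although no lattice is present~\cite{Gangardt2009,Schecter2012}. The conditions under which they survive friction have been debated~\cite{Schecter2012,Gamayun2014}, and they have been observed in ultracold gases for single impurities~\cite{Meinert2017} and for magnetic solitons~\cite{Rabec2025}.

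Much less is known when the impurities form a finite fraction of the gas. Scopa, Zechmann, Knap, De Nardis, and Bastianello~\cite{Scopa2026} recently addressed this regime in the integrable Yang-Gaudin (YG) model~\cite{Yang1967}, using generalized hydrodynamics (GHD)~\cite{Alvaredo2016,Bertini2016,Doyon2017}. They solved the GHD equation at vanishing impurity density and at infinite repulsion. At vanishing repulsion, keeping bound states of at most two magnons, they reduced it to two coupled equations and estimated the shift of the period to first order. At finite coupling, their numerical solution with the same truncation showed a quasiperiodic motion, with a period renormalized by the bound states. The value of this period, the role of larger bound states, and the fate of the oscillations at late times were left open. In the related problem of the easy-axis XXZ chain threaded by a flux, exact periodicity is known when a single species of quasiparticles is populated~\cite{Bastianello2019}.

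In this Letter, we solve the GHD equation of Ref.~\cite{Scopa2026} without truncations and without a small parameter. Each species of bound states rotates at its own frequency, and the period that replaces $\tB$ is
\be\label{eq_period}
\tau_1=\frac{2\hbar\kF}{F}\,\frac{n-2\ns}{n-2n_\dw}\, .
\ee
Here $n_\dw$ is the density of impurities, and $\ns$ is the density of magnonic quasiparticles, with each bound state counted once. Coupling and temperature enter only through $\ns$.

Our method builds on two earlier ideas. Force-free GHD can be recast as a fixed-point problem for height fields, as shown by H\"ubner and Doyon~\cite{Hubner2024a,Hubner2024b} following Ref.~\cite{Doyon2018}. Their contraction argument does not cover models with infinitely many bound states, and we replace it with a maximum principle. Furthermore, the Bethe ansatz linearizes the periodic box-ball cellular automaton on a torus~\cite{Kuniba2006}. We find that the Bloch frequencies of the YG gas obey the same equation as the soliton speeds of that automaton~\cite{Ferrari2018,Kuniba2020}.

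\para{The model.}
We set $\hbar=1$ and study two species of fermions with Hamiltonian
\be\label{eq_H}
\hat H=\frac{1}{2m}\int\!\dd x\Big(\partial_x\hat\psi_\up^\dagger\partial_x\hat\psi_\up+\partial_x\hat\psi_\dw^\dagger\partial_x\hat\psi_\dw+2c\,\hat\psi_\up^\dagger\hat\psi_\up\hat\psi_\dw^\dagger\hat\psi_\dw\Big),
\ee
where $c>0$ is an inverse length. The gas is homogeneous, with densities $n_\up>n_\dw>0$ and $n=n_\up+n_\dw$. From $t=0$ onward, the term $-F\int\dd x\,x\,\hat\psi_\dw^\dagger\hat\psi_\dw$, with $F>0$, pulls the minority component, which we call the impurities.

\para{Generalized hydrodynamics.}
Stationary states are labeled by root densities $\rho_j(\lambda)$ over the rapidity $\lambda\in\mathbb R$~\cite{Takahashi,Scopa2022}. The index $j=0$ refers to matter, and $j\ge1$ to a string, that is, a bound state of $j$ magnons. We write $\rho_j=\vartheta_j\rt_j$, where $\rt_j\ge0$ is the density of available states and $0\le\vartheta_j\le1$ is the filling. The GHD equation~\cite{Doyon2017,Scopa2026} is
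\be\label{eq_GHD}
\partial_t\rho_j+\partial_\lambda(a_j^\eff\rho_j)=0\, ,\qquad a_j^\eff=u_j/\rt_j\, ,
\ee
where, with $*$ denoting convolution in $\lambda$,
\begin{align}
\rt_j&=\frac{\delta_{j0}}{2\pi}+\sum_{l\ge0}K_{jl}*\rho_l\, ,\label{eq_rt}\\
u_j&=\frac{jF}{2\pi}+\sum_{l\ge0}K_{jl}*(\vartheta_lu_l)\, .\label{eq_u}
\end{align}
The kernels are the standard ones~\cite{Takahashi}, built from the normalized Lorentzians $\varphi_j(\lambda)=\frac1{2\pi}\frac{jc}{\lambda^2+(jc/2)^2}$. One has $K_{00}=0$ and, for $j,l\ge1$, $K_{0j}=K_{j0}=\varphi_j$ and $-K_{jl}=(1-\delta_{jl})\varphi_{|j-l|}+2\varphi_{|j-l|+2}+\dots+2\varphi_{j+l-2}+\varphi_{j+l}$. In particular,
\be\label{eq_intK}
\int\dd\lambda\,K_{jl}=\delta_{jl}-2\min(j,l)\, ,\qquad j,l\ge1\, .
\ee

Strings reach infinite rapidity in a finite time. As in Ref.~\cite{Scopa2026}, we impose periodic boundary conditions: a string leaving at $\lambda=+\infty$ reenters at $-\infty$. Each density $n_j=\int\dd\lambda\,\rho_j$ is then conserved, with $n_0=n$, $\sum_{j\ge1}jn_j=n_\dw$, and $\sum_{j\ge1}n_j=\ns$. The same holds for
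\be\label{eq_h}
h_j=n-2\sum_{l\ge1}\min(j,l)\,n_l\, ,
\ee
which decreases from $h_0=n$ to $h_\infty=n_\up-n_\dw$. For $j\ge1$, $h_j$ is the density of holes of the $j^\text{th}$ string, and $\ell_j\equiv\int\dd\lambda\,\rt_j=n_j+h_j\le n$.

We take any initial state of finite energy density with
\be\label{eq_assume}
n_\up>n_\dw\, ,\qquad \sum_{j\ge1}j\,\|\vartheta_j\|<\infty\, ,
\ee
where $\|\cdot\|$ is the supremum over $\lambda$. This includes polarized ground states, polarized thermal states (see End Matter), and all polarized states with finitely many populated strings.

\para{Counting functions.}
At $t=0$, define $Q_j(\lambda)=\int_{-\infty}^\lambda\dd\lambda'\rho_j(\lambda')$ and the counting functions $\zeta_j=\delta_{j0}\lambda/2\pi+\sum_lK_{jl}*Q_l$. Since $\partial_\lambda\zeta_j=\rt_j$ is strictly positive~\cite{SM}, the relation
\be\label{eq_N}
N_j\big(\zeta_j(\lambda)\big)=Q_j(\lambda)
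\ee
defines a function $N_j$, whose slope is the filling. It records which Bethe quantum numbers are occupied. The function $N_0$ is defined on the whole line. For $j\ge1$, $N_j$ is defined on $[0,\ell_j]$, and we extend it by $N_j(z+\ell_j)=N_j(z)+n_j$.

The force acts like a growing twist in the Bethe equations, under which the quantum numbers are transported adiabatically~\cite{Sutherland1990}. Accordingly, the functions $N_j$ do not evolve. Equation~\eqref{eq_GHD} is equivalent to $\rho_j=\partial_\lambda N_j(\zeta_j)$, where
\be\label{eq_fixed}
\zeta_j=\frac{\delta_{j0}\lambda-jFt}{2\pi}+\sum_{l\ge0}K_{jl}*N_l(\zeta_l)\, .
\ee
Indeed, set $\vartheta_j=N_j'(\zeta_j)$. The derivatives of Eq.~\eqref{eq_fixed} are Eqs.~\eqref{eq_rt} and~\eqref{eq_u}, with $\rt_j=\partial_\lambda\zeta_j$ and $u_j=-\partial_t\zeta_j$. The equality of the mixed derivatives of $N_j(\zeta_j)$ is Eq.~\eqref{eq_GHD}. The converse is proved in the Supplementary Material (SM)~\cite{SM}.

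\para{The exact solution.}
We assign a phase $\alpha_j$ to each string $j\ge1$ and define
\be\label{eq_Nalpha}
N_j^\alpha(z)=N_j(z-\alpha_j\ell_j)+\alpha_jn_j\, ,\qquad N_0^\alpha=N_0\, .
\ee
These functions are invariant under $\alpha_j\to\alpha_j+1$, so $\alpha=(\alpha_1,\alpha_2,\dots)$ lives on a torus. The phases of empty strings drop out. Consider the static equations
\be\label{eq_torus}
z_j=\frac{\delta_{j0}\lambda}{2\pi}+\sum_{l\ge0}K_{jl}*N_l^\alpha(z_l)\, ,
\ee
which contain neither $F$ nor $t$. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $c>0$ and assume Eq.~\eqref{eq_assume}.}

\emph{(i) For each $\alpha$, Eq.~\eqref{eq_torus} has exactly one solution such that $z_0-\lambda/2\pi$ is bounded and nondecreasing and $\|z_j\|=O(j)$ for $j\ge1$. Each $z_j$ depends continuously on $\alpha$, uniformly in $\lambda$.}

\emph{(ii) Equation~\eqref{eq_GHD} has a unique solution for all times. In terms of $\varrho_j(\lambda;\alpha)=\partial_\lambda N_j^\alpha(z_j)$, it is}
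\be\label{eq_solution}
\rho_j(\lambda,t)=\varrho_j\Big(\lambda-\frac{n_\dw}{n}Ft\,;\ \frac{\omega_1t}{2\pi},\frac{\omega_2t}{2\pi},\dots\Big)\, ,
\ee
\emph{with frequencies}
\be\label{eq_omega}
\omega_j=F\,(n_\up-n_\dw)\sum_{l=1}^j\frac{1}{h_{l-1}h_l}\, .
\ee

Existence, uniqueness, and continuity are established in the SM. Here we derive Eqs.~\eqref{eq_solution} and~\eqref{eq_omega}. We look for a solution of Eq.~\eqref{eq_fixed} of the form
\be\label{eq_ansatz}
\zeta_0(\lambda)=z_0(\lambda-q)\, ,\quad \zeta_{j\ge1}(\lambda)=z_j(\lambda-q)-\alpha_j\ell_j\, ,
\ee
where $z$ solves Eq.~\eqref{eq_torus}. Then $N_l(\zeta_l)=N_l^\alpha(z_l)-\alpha_ln_l$ for $l\ge1$. Hence Eqs.~\eqref{eq_fixed} and~\eqref{eq_torus} differ only by constants, on which the kernels act through their integrals. The row $j=0$ requires $q=2\pi\sum_{l\ge1}n_l\alpha_l$. By Eq.~\eqref{eq_intK}, the other rows hold for $\alpha_j=\omega_jt/2\pi$ provided that
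\be\label{eq_linear}
h_j\omega_j+2\sum_{l\ge1}\min(j,l)\,n_l\omega_l=jF\, .
\ee
The shape of the kernels, and with it the coupling, has dropped out.

In the variables $n\omega_j/F$ and $n_j/n$, Eq.~\eqref{eq_linear} is the speed equation of the box-ball system~\cite{Ferrari2018}, which was solved in terms of hole densities in Ref.~\cite{Kuniba2020}. In the End Matter we verify directly that Eq.~\eqref{eq_omega} solves it, and that $\sum_{l\ge1}n_l\omega_l=Fn_\dw/n$. Therefore $q=Ftn_\dw/n$, the boost required by Newton's law, and Eq.~\eqref{eq_solution} follows.

\para{The Bloch frequencies.}
The number of $j$-strings per unit length that have crossed $\lambda=\pm\infty$ by time $t$ is $-N_j(\zeta_j(-\infty,t))$, which equals $n_j\omega_jt/2\pi$ up to a bounded term. Thus $\tau_j=2\pi/\omega_j$ is the mean time a $j$-string takes to go around its Brillouin zone. The longest of these periods is $\tau_1=\tB h_1/h_\infty$, which is Eq.~\eqref{eq_period}. Equivalently,
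\be\label{eq_shift}
\frac{\tau_1}{\tB}=1+\frac{2\sum_{j\ge2}(j-1)n_j}{n_\up-n_\dw}\, .
\ee
Bound states of any size lengthen the period.

If a single string $J$ is populated, Eq.~\eqref{eq_linear} gives $\tau_J=\tB/J$ at any density, as in the XXZ chain~\cite{Bastianello2019}. The case $J=1$ includes the ground state. It proves, for every $c$, the perfect oscillations that Ref.~\cite{Scopa2026} derived for $c\to0$ and observed numerically at finite coupling.

The analytical results of Ref.~\cite{Scopa2026} provide two checks. For $n_\dw\to0$ all $h_j\to n$, and $\tau_j=\tB/j$. For two strings with flat fillings, $h_1=h_2+2n_2$ and $n+h_2=2\ell_1$, so that
\be
n\omega_1=F\,\frac{1-\vartheta_2}{1+\vartheta_2}\, ,\qquad n\omega_2=\frac{2F}{1-\vartheta_1}\, .
\ee
These are the two velocities in the weak-coupling equations of that work.

\para{The impurity current.}
Let $\sigma(t)$ be the standard deviation of $\lambda$ in the distribution $\rho_0/n$, and $v_\text{cm}$ the velocity of the center of mass. The energy balance relates the impurity current $\langle\hat j_\dw\rangle$ to $\sigma$ (see End Matter). The mean displacement of the impurities in the center-of-mass frame is
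\be\label{eq_X}
X(t)\equiv\int_0^t\!\dd t'\bigg[\frac{\langle\hat j_\dw\rangle}{n_\dw}-v_\text{cm}\bigg]=\frac{n\,[\sigma^2(t)-\sigma^2(0)]}{2mFn_\dw}\, .
\ee
The width $\sigma$ is unaffected by the boost and is a continuous function on the torus. Hence $X(t)$ is almost periodic: it is a uniform limit of trigonometric sums whose frequencies are integer combinations of the $\omega_j$. In particular, the oscillations are not damped. We also obtain, for all times,
\be\label{eq_Xbound}
|X(t)|\le\frac{\kF}{2mF}\,\big[2\sigma(0)+\pi n_\dw\big]\, .
\ee
Thus the time-averaged current vanishes in the center-of-mass frame, and the internal energy stays bounded.

\para{Thermal states: bounds and solvable limits.}
Let $\beta$ be the inverse temperature, $\mu_{\up,\dw}$ the chemical potentials, and $\xi=\beta(\mu_\up-\mu_\dw)/2>0$. A comparison argument for the thermodynamic Bethe ansatz (see End Matter) gives, for every coupling and density,
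\be\label{eq_bounds}
\coth2\xi\ \le\ \frac{\tau_1}{\tB}\ \le\ \coth\xi\, .
\ee
The two sides differ by less than a factor of two. For $\xi\gg1$, the renormalization is exponentially small. For $\xi\to0$ the period \emph{diverges} as $1/\xi$, whereas in the ground state it equals $\tB$ at any nonzero polarization. The limits of zero temperature and zero polarization therefore do not commute. We also show that, at any nonzero temperature, the initial state never recurs exactly, even up to a boost.

The lower bound is reached for $c\to\infty$, and at any coupling in the nondegenerate limit. There,
\be\label{eq_strong}
\frac{\tau_1}{\tB}\to\frac{n_\up^2+n_\dw^2}{n_\up^2-n_\dw^2}\, ,
\ee
which equals $2.6$ at $n_\dw/n=0.4$. The amplitude of the oscillations vanishes for $c\to\infty$~\cite{Scopa2026}, but their period has a nontrivial limit.

For $c\to0$, taken after the hydrodynamic limit as in Ref.~\cite{Scopa2026}, all strings can be summed at any temperature. Let $n_\text{F}(\mu)$ be the density of an ideal spinless Fermi gas at inverse temperature $\beta$. We find $n_{\up,\dw}=n_\text{F}(\mu_{\up,\dw})$ and
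\be\label{eq_weak}
\ns=n_\text{F}(\mu_*)\, ,\qquad e^{-\beta\mu_*}=e^{-\beta\mu_\up}+e^{-\beta\mu_\dw}\, .
\ee
In the degenerate limit at fixed $\xi$, $n_\text{F}$ can be linearized, and Eq.~\eqref{eq_period} becomes $\tau_1/\tB=\xi^{-1}\log(2\cosh\xi)$.

\para{Conclusions.}
The Euler-scale dynamics of the driven YG gas is a linear flow, with frequencies that depend only on the total density and on the number of strings of each length. The same frequencies hold for the bosonic YG model (see End Matter), an extension proposed in Ref.~\cite{Scopa2026}. There, the law $\tau_J=\tB/J$ is consistent with the dependence of the period on the atom number observed for magnetic solitons~\cite{Rabec2025}. For fermions, Eq.~\eqref{eq_bounds} could be tested with ${}^6$Li~\cite{Senaratne2022} by varying the polarization at fixed temperature.

Our results concern the GHD equation with the boundary condition of Ref.~\cite{Scopa2026}, which we have not derived from the Schr\"odinger equation. Strings are known to recombine at infinite rapidity in the easy-plane XXZ chain~\cite{Bastianello2019}, and our argument does not exclude a similar microscopic process here. Equation~\eqref{eq_period} offers a test, since such a process would change $\ns$. We have also not computed the weights of the individual frequencies in the current, which require solving Eq.~\eqref{eq_torus}.

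\bigskip
\begin{center}
{\Large\textbf{End Matter}}
\end{center}

\noindent Lemmas 1--3, used below, are stated and proved in the SM.

\subsection*{The solution of the frequency equation}

Let $\Delta f_j=f_{j+1}-2f_j+f_{j-1}$. Since $\Delta\min(j,l)=-\delta_{jl}$, we have $\Delta h_j=2n_j$. Define $\omega_j$ by Eq.~\eqref{eq_omega}, with $\omega_0=0$. Then
\be
h_{j+1}(\omega_{j+1}-\omega_j)=\frac{Fh_\infty}{h_j}=h_{j-1}(\omega_j-\omega_{j-1})\, ,
\ee
and therefore $\Delta(h_j\omega_j)=\omega_j\Delta h_j=2n_j\omega_j$.

Call $E_j$ the left-hand side of Eq.~\eqref{eq_linear}. It obeys $\Delta E_j=0$ and $E_0=0$, so it is proportional to $j$. Since $\omega_l\le lF/h_\infty$, the series $\sum_ln_l\omega_l$ converges, and the sum in $E_j$ is $o(j)$. Finally, $h_j\omega_j/j\to F$, which gives $E_j=jF$. The row $j=1$ yields
\be
\sum_{l\ge1}n_l\omega_l=\frac{F-h_1\omega_1}{2}=\frac F2\Big(1-\frac{h_\infty}{n}\Big)=\frac{Fn_\dw}{n}\, .
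\ee

\subsection*{The displacement of the impurities}

The symmetry of the dressing operation gives $\int\dd\lambda\,\vartheta_0u_0=Fn_\dw$~\cite{Scopa2026}. It also turns the GHD impurity current into $\langle\hat j_\dw\rangle=(mF)^{-1}\int\dd\lambda\,\lambda\vartheta_0u_0$. Let $\bar\lambda=mv_\text{cm}$ be the mean of $\lambda$ in the distribution $\rho_0/n$. The first two moments of Eq.~\eqref{eq_GHD} are then the balance laws
\be
n\,\partial_t\bar\lambda=Fn_\dw\, ,\qquad \frac{n}{2m}\partial_t(\bar\lambda^2+\sigma^2)=F\langle\hat j_\dw\rangle\, ,
\ee
from which Eq.~\eqref{eq_X} follows.

If $\lambda$ is distributed according to $\rho_0/n$, then $\zeta_0(\lambda,t)$ has the time-independent distribution $\dd N_0/n$. The slope of $z_0$ is at least $1/2\pi$, so a change $\delta z_0$ moves its inverse function, and hence $\sigma$, by at most $2\pi\|\delta z_0\|$. By part (i) of the Theorem, $\sigma$ is continuous on the torus. By the Stone-Weierstrass theorem, $\sigma^2$ is then a uniform limit of trigonometric polynomials in $\alpha$.

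Let $\Sigma$ be the constant standard deviation of $2\pi\zeta_0$. By Eq.~\eqref{eq_fixed}, $2\pi\zeta_0=\lambda+G(\lambda)$, where $G$ is nondecreasing and its range has length $2\pi\ns$. The covariance of $\lambda$ and $G$ is thus nonnegative, and the standard deviation of $G$ is at most $\pi\ns$. Hence $\Sigma-\pi\ns\le\sigma(t)\le\Sigma$ at all times, and
\be\label{eq_sigma}
|\sigma(t)-\sigma(0)|\le\pi\ns\le\pi n_\dw\, .
\ee
Inserting this in Eq.~\eqref{eq_X} gives Eq.~\eqref{eq_Xbound}.

\subsection*{Thermodynamic Bethe ansatz}

Thermal fillings are $\vartheta_j=(1+e^{\varepsilon_j})^{-1}$, where~\cite{Takahashi}
\be\label{eq_tba}
\varepsilon_j=\beta\Big(\frac{\lambda^2}{2m}-\mu_\up\Big)\delta_{j0}+2\xi j-\sum_{l\ge0}K_{jl}*L_l
\ee
and $L_l=\log(1+e^{-\varepsilon_l})$. We use the standard solution, for which $\sum_l\|L_l\|<\infty$. Set $R_0=-L_0$, and $R_j=\log(1+e^{\varepsilon_j})$ for $j\ge1$. Since $K_{jl}\le0$ for $j,l\ge1$, we have $\varepsilon_j\ge2\xi j-\|L_0\|$. The fillings thus decay exponentially in $j$, as required by Eq.~\eqref{eq_assume}. Lemma 2 gives the decoupled equations
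\be\label{eq_tbadec}
\varepsilon_j=s*(R_{j-1}+R_{j+1})\, ,\qquad\|\varepsilon_j-2\xi j\|=o(j)\, ,
\ee
for $j\ge1$, where $s(\lambda)=[2c\cosh(\pi\lambda/c)]^{-1}$ has integral $1/2$.

Write $[j]=\sinh(j\xi)/\sinh\xi$. For $R_0=0$, Eq.~\eqref{eq_tbadec} has the well-known constant solution $\bar\varepsilon_j=\log([j][j+2])$, with $\bar R_j=2\log[j+1]$. The function $\log(1+e^\varepsilon)$ is increasing, with slope below one. Since $R_0\le0\le R_1$, each of the sequences
\be
U_j=\sup_\lambda(\varepsilon_j-\bar\varepsilon_j)_+\, ,\qquad U_j=\sup_\lambda(\bar\varepsilon_j-\varepsilon_{j+1})_+
\ee
obeys $2U_j\le U_{j-1}+U_{j+1}$, with $U_0=0$ and $U_j=o(j)$. Both vanish by Lemma 1. The density of holes at rapidity $\lambda$ is $e^{\varepsilon_j}\rho_j$, so the ratios $y_j=n_j/h_j$ satisfy
\be\label{eq_y}
e^{-\bar\varepsilon_j}\le y_j\le e^{-\bar\varepsilon_{j-1}}\, ,\qquad j\ge2\, .
\ee

Now rewrite Eq.~\eqref{eq_h} as
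\be\label{eq_volterra}
h_j=h_\infty+2\sum_{l>j}(l-j)\,y_lh_l\, .
\ee
Iteration expresses $h_j/h_\infty$ as a series of nonnegative terms, the $k^\text{th}$ being at most $(2\sum_lly_l)^k/k!$. Hence Eq.~\eqref{eq_volterra} has a unique bounded solution, and $h_j/h_\infty$ is nondecreasing in each $y_l$ with $l>j$. A direct computation gives
\be
\Delta\coth\big((j+1)\xi\big)=2e^{-\bar\varepsilon_j}\coth\big((j+1)\xi\big)\, ,
\ee
a profile that also appears in the box-ball system~\cite{Kuniba2020}. The two extremes of Eq.~\eqref{eq_y} therefore give
\be
\coth\big((j+1)\xi\big)\le h_j/h_\infty\le\coth(j\xi)\, ,\qquad j\ge1\, .
\ee
The case $j=1$ is Eq.~\eqref{eq_bounds}.

\subsection*{The impenetrable and nondegenerate limits}

Apply Lemma 1 to $U_j=\|\bar\varepsilon_j-\varepsilon_j\|$, with $U_0=2\|s*L_0\|$. It gives $e^{-\bar\varepsilon_j}\le y_j\le e^{U_0-\bar\varepsilon_j}$ for all $j\ge1$. In terms of the pressure $P=\int\dd\lambda\,L_0/2\pi\beta$,
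\be
U_0\le\min\big(\|L_0\|,\ 2\pi\beta P/c\big)\, .
\ee
This vanishes in the nondegenerate limit $\|\vartheta_0\|\to0$. It also vanishes for $c\to\infty$ at fixed $\beta$ and $\mu_{\up,\dw}$, since $P$ is bounded by its ideal-gas value. At fixed $\xi$, Eq.~\eqref{eq_volterra} then gives $h_j/h_\infty\to\coth((j+1)\xi)$ for all $j\ge0$. The case $j=0$ reads $n_\dw/n_\up\to e^{-2\xi}$, and the case $j=1$ becomes Eq.~\eqref{eq_strong}.

\subsection*{The weakly interacting limit}

As in Ref.~\cite{Scopa2026}, we replace each $\varphi_j$ by a Dirac delta, so that $s\to\delta/2$. Let $\eta=\exp[\beta(\mu_\up+\mu_\dw)/2-\beta\lambda^2/2m]$. Using Eq.~\eqref{eq_matter} for the row $j=0$, the equations become
\be
2\varepsilon_{j\ge1}=R_{j-1}+R_{j+1}\, ,\qquad\varepsilon_0=\frac{R_0-R_1}{2}-\log\eta\, .
\ee
Define $S_j=[j+1]+\eta[j]$ and $Z=(1+\eta e^\xi)(1+\eta e^{-\xi})$. They obey $S_j^2-S_{j-1}S_{j+1}=Z$ and $Z-1=\eta S_1$. It follows that the solution is $e^{R_j}=S_j^2/Z$ for all $j\ge0$.

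Differentiating Eq.~\eqref{eq_tba} at fixed $\xi$ and comparing with Eq.~\eqref{eq_rt} gives $2\pi\rt_j=-\eta\partial_\eta\varepsilon_j$. Thus $-\eta\partial_\eta R_j/2\pi$ equals $\rho_0$ for $j=0$, and $\rt_j-\rho_j$ for $j\ge1$. Integrating over $\lambda$,
\be
h_j=n_\text{F}(\mu_\up)+n_\text{F}(\mu_\dw)-2\int\frac{\dd\lambda}{2\pi}\frac{\eta[j]}{[j+1]+\eta[j]}\, .
\ee
This determines all the frequencies. The cases $j=0$ and $j\to\infty$ give $n_{\up,\dw}$. Since $[2]=2\cosh\xi$, the case $j=1$ gives Eq.~\eqref{eq_weak}.

\subsection*{The absence of exact revivals}

We first show that, at nonzero temperature, the smallest period of $N_j'$ is $\ell_j$. Since $R_0<0$, Eq.~\eqref{eq_tbadec} gives $\varepsilon_1<\bar\varepsilon_1$ at every finite $\lambda$, and by induction $\varepsilon_j<\bar\varepsilon_j$. Lemma 1, applied to $U_j=\limsup_{|\lambda|\to\infty}|\varepsilon_j-\bar\varepsilon_j|$ with $U_0=0$, gives $\varepsilon_j(\pm\infty)=\bar\varepsilon_j$. Hence $N_j'$ is continuous and attains its minimum only at the multiples of $\ell_j$.

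Suppose that the state at some $t>0$ is a boost of the initial one. Then $\zeta_j(-\infty,t)$ is a period of $N_j'$, so it equals $-k_j\ell_j$ for an integer $k_j$. At $\lambda\to-\infty$, Eq.~\eqref{eq_fixed} states that $2\pi k_j/t$ solves Eq.~\eqref{eq_linear}. That equation has a single solution of order $O(j)$, by Lemma 3(a) with the constants $\theta_j=n_j/\ell_j$. Hence every $\omega_j$ is a multiple of $2\pi/t$.

However, all $n_j$ are positive. The increments $\omega_j-\omega_{j-1}=Fh_\infty/(h_{j-1}h_j)$ are therefore strictly increasing and bounded, and they cannot all be multiples of $2\pi/t$.

\subsection*{The two-component Bose gas}

For bosons, the row $j=0$ of the kernel becomes $K_{00}=\varphi_2$ and $K_{0l}=-\varphi_l$, while the other rows are unchanged~\cite{Klauser2011}. The dressed momentum of a magnon now decreases with $\lambda$. The source in Eq.~\eqref{eq_u} is therefore $-jF/2\pi$, the sign required by $n\,\partial_t\bar\lambda=Fn_\dw$.

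The proofs in the SM use the row $j=0$ only through Eq.~\eqref{eq_matter}, through the monotonicity of $z_0-\lambda/2\pi$, and through $\rt_0\ge1/2\pi$. Since $\varphi_2=s*(\varphi_1+\varphi_3)$, Eq.~\eqref{eq_matter} is replaced by
\be
\sum_{l\ge0}K_{0l}*Q_l=-\frac f2+\varphi_3*s*Q_0+s*R_1\, .
\ee
The right-hand side obeys the same bound as before. It is nondecreasing whenever $Q_0$ and $R_1$ are, which gives the other two properties.

In Eq.~\eqref{eq_ansatz} one now finds $\alpha_j=-\omega_jt/2\pi$ and $q=-2\pi\sum_ln_l\alpha_l=Ftn_\dw/n$. The Theorem thus holds with the same frequencies and the opposite sense of rotation. Equation~\eqref{eq_sigma} is replaced by $|\sigma(t)-\sigma(0)|\le\pi(n-\ns)$.

In thermal states, Eq.~\eqref{eq_tbadec} holds with $R_0=+L_0$. The comparison then gives $\varepsilon_j\ge\bar\varepsilon_j$, so that $1\le\tau_1/\tB\le\coth2\xi$ for bosons.

\clearpage
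\onecolumngrid
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\arabic{section}}

\begin{center}
{\Large\textbf{Supplementary Material}}\\ \ \\
{\large\textbf{Exact Frequencies of Hydrodynamic Bloch Oscillations in the Yang-Gaudin Gas}}
\end{center}

Here we complete the proof of the Theorem. Section~\ref{sec_max} derives the linear estimates, Section~\ref{sec_torus} proves part (i), and Section~\ref{sec_equiv} proves part (ii).

\section{A maximum principle in the string index}
\label{sec_max}

\noindent\textbf{Lemma 1.} \emph{Let $U_j\ge0$ for $j\ge0$, let $f\ge0$, and let $d_j\ge0$ be summable. If $2U_j\le U_{j-1}+U_{j+1}+2d_j$ for $j\ge1$ and $\limsup_jU_j/j\le f$, then}
\be
U_j\le U_0+jf+2\sum_{l\ge1}\min(j,l)\,d_l\, .
\ee

\noindent\emph{Proof.} The sequence $V_j=U_j-jf-2\sum_l\min(j,l)d_l$ is convex, and $\limsup_jV_j/j\le0$. A convex sequence with one positive increment grows at least linearly. Hence $V_j$ is nonincreasing, and $V_j\le V_0=U_0$. \hfill$\square$

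\medskip
The next lemma is Takahashi's decoupling of the string equations~\cite{Takahashi}, together with its converse. Recall that $s(\lambda)=[2c\cosh(\pi\lambda/c)]^{-1}$ is positive and has integral $1/2$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $f\in\mathbb R$, let $\sum_{l\ge0}\|Q_l\|<\infty$, and let $w_j$, $j\ge1$, be bounded functions. Set $R_0=Q_0$ and $R_j=w_j-Q_j$. Then the system}
\be\label{eq_coupled}
w_j=jf+\sum_{l\ge0}K_{jl}*Q_l\qquad(j\ge1)
\ee
\emph{is equivalent to}
\be\label{eq_decoupled}
w_j=s*(R_{j-1}+R_{j+1})\quad(j\ge1)\, ,\qquad\|w_j-jf\|=o(j)\, .
\ee
\emph{When these hold,}
\be\label{eq_matter}
\sum_{l\ge0}K_{0l}*Q_l=\frac f2+\varphi_1*s*Q_0-s*R_1\, .
\ee

\noindent\emph{Proof.} Let $A_{jl}=\delta_{jl}\delta-K_{jl}$ for $j,l\ge1$, with $A_{0l}=0$ and $\varphi_0=\delta$. In terms of $r=e^{-c|k|/2}$, the Fourier transforms are
\be
\hat\varphi_j=r^j\, ,\qquad\hat s=\frac{1}{r+r^{-1}}\, ,\qquad\hat A_{jl}=\frac{1+r^2}{1-r^2}\big(r^{|j-l|}-r^{j+l}\big)\, .
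\ee
They give, for $j,l\ge1$,
\be
\varphi_j=s*(\varphi_{j-1}+\varphi_{j+1})\, ,\qquad A_{jl}-s*(A_{j-1,l}+A_{j+1,l})=\delta_{jl}\delta\, ,\qquad s*A_{1l}=\varphi_l\, .
\ee
Define $B_j=jf+\varphi_j*Q_0-\sum_{l\ge1}A_{jl}*Q_l$, so that $B_0=Q_0$ and Eq.~\eqref{eq_coupled} reads $R_j=B_j$. The identities above give $B_j+Q_j=s*(B_{j-1}+B_{j+1})$. Moreover, $\|B_j-jf\|\le\|Q_0\|+2\sum_l\min(j,l)\|Q_l\|=o(j)$. Hence Eq.~\eqref{eq_coupled} implies Eq.~\eqref{eq_decoupled}.

Conversely, if Eq.~\eqref{eq_decoupled} holds, then $U_j=\|R_j-B_j\|$ obeys $2U_j\le U_{j-1}+U_{j+1}$, with $U_0=0$ and $U_j=o(j)$. It vanishes by Lemma 1. Equation~\eqref{eq_matter} follows by convolving $R_1=B_1$ with $s$. \hfill$\square$

\medskip
As a first application, take $Q_l=\rho_l$ for a state obeying Eq.~\eqref{eq_assume}. These functions are summable in norm, because $\rt_l\le\varphi_l*\rho_0\le n\|\varphi_1\|$ for $l\ge1$. Each $R_j$ is nonnegative and has integral $h_j>0$. Equation~\eqref{eq_decoupled} then shows that $\rt_j$ is continuous and strictly positive for $j\ge1$. Also $\rt_0\ge1/2\pi$, which implies $\int\dd\lambda\,\vartheta_0\le2\pi n$.

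\medskip
\noindent\textbf{Lemma 3.} \emph{In the setting of Lemma 2, assume Eq.~\eqref{eq_coupled}. Let $Q_l=\theta_lw_l+e_l$ for $l\ge1$, where $0\le\theta_l(\lambda)\le1$ and $D=\sum_l\|e_l\|<\infty$. Set $U_0=2\|s*Q_0\|$.}

\emph{(a) One has}
\be
\|w_j\|\le U_0+j(|f|+2D)\, ,\qquad\Big\|\sum_{l\ge0}K_{0l}*Q_l\Big\|\le U_0+|f|+D\, .
\ee

\emph{(b) If $Q_0=\theta_0w_0$, with $w_0$ bounded, $0\le\theta_0\le1$, and $\int\dd\lambda\,\theta_0\le2\pi n$, then}
\be
U_0\le\kappa\|w_0\|\, ,\qquad\kappa=\frac2\pi\arctan\sinh\frac{\pi\kF}{c}<1\, .
\ee

\emph{(c) If in addition $w_0=\sum_lK_{0l}*Q_l$, then $\|w_0\|\le(|f|+D)/(1-\kappa)$.}

\medskip
\noindent\emph{Proof.} For $j\ge1$, let $U_j=\|w_j\|+\|e_j\|$. Since $R_j=(1-\theta_j)w_j-e_j$, we have $\|R_j\|\le U_j$. Equation~\eqref{eq_decoupled} gives $2U_j\le U_{j-1}+U_{j+1}+2\|e_j\|$ and $U_j/j\to|f|$. By Lemma 1, $U_j\le U_0+j(|f|+2D)$. The right-hand side of Eq.~\eqref{eq_matter} is bounded by $(|f|+U_0+U_1)/2$, which completes (a).

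The function $s$ is even and decreases with $|\lambda|$. Under the constraints on $\theta_0$, the convolution $s*\theta_0$ is therefore largest when $\theta_0$ is the indicator function of a centered interval of length $2\pi n=2\kF$. Thus $2\|s*\theta_0\|\le2\int_{-\kF}^{\kF}\dd\lambda\,s=\kappa$, which is (b). Part (c) follows from (a) and (b). \hfill$\square$

\medskip
With $f=D=0$, Lemma 3 shows that Eq.~\eqref{eq_u} has at most one solution with $u_0$ bounded and $\|u_j\|=O(j)$. This is the solution that enters Eq.~\eqref{eq_GHD}.

\section{The states on the torus}
\label{sec_torus}

Let $\mathcal X$ be the set of functions $z_0$ such that $z_0-\lambda/2\pi$ is bounded, continuous, and nondecreasing. It is complete for the distance $\|z_0-\tilde z_0\|$. In this section, $\|\vartheta_l\|$ refers to the initial state, so it is the Lipschitz constant of $N_l^\alpha$.

Differences of the nonlinear terms can be written as
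\be\label{eq_secant}
N_l^\alpha(z_l)-N_l^\alpha(\tilde z_l)=\theta_l\,(z_l-\tilde z_l)\, ,\qquad\theta_l=\int_0^1\dd p\,(N_l^\alpha)'\big(pz_l+(1-p)\tilde z_l\big)\in\big[0,\|\vartheta_l\|\big]\, .
\ee
The set $\mathcal X$ is convex, and its elements have slope at least $1/2\pi$. For $z_0,\tilde z_0\in\mathcal X$, a change of variables therefore gives $\int\dd\lambda\,\theta_0\le2\pi\int\dd z\,N_0'=2\pi n$. Thus Lemma 3 applies to such differences.

\subsubsection*{The spin sector}
Fix $\alpha$ and $z_0\in\mathcal X$. The function $Q_0=N_0(z_0)$ is nondecreasing, with values in $[0,n]$.

The map $z\mapsto z-N_j^\alpha(z)$ is nondecreasing, and it sends $[-n,n]$ into itself. To see this, recall that $\ell_j\le n$ and $N_j(0)=0$. Choosing the representative $\alpha_j\in[0,1)$ in Eq.~\eqref{eq_Nalpha} gives $N_j^\alpha(n)\ge0$. Choosing $\alpha_j\in[-1,0)$ gives $N_j^\alpha(-n)\le0$. These inequalities also imply $|N_j^\alpha|\le2n\|\vartheta_j\|$ on $[-n,n]$.

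Consider the iteration
\be
z_j\ \mapsto\ s*(R_{j-1}+R_{j+1})\, ,\qquad R_0=Q_0\, ,\quad R_{j\ge1}=z_j-N_j^\alpha(z_j)\, .
\ee
It preserves the pointwise order, the bound $|z_j|\le n$, and monotonicity in $\lambda$. Started from $z_j\equiv n$, it produces a decreasing sequence. By dominated convergence, the limit is a fixed point. Since $\sum_l\|N_l^\alpha(z_l)\|\le2n\sum_l\|\vartheta_l\|<\infty$, Lemma 2 shows that this fixed point solves the rows $j\ge1$ of Eq.~\eqref{eq_torus}. By Lemma 3(a) and Eq.~\eqref{eq_secant}, it is their only solution with $\|z_j\|=O(j)$.

\subsubsection*{The matter sector}
Using the spin solution just constructed, define
\be
\mathcal M(z_0)=\frac{\lambda}{2\pi}+\sum_{l\ge1}\varphi_l*N_l^\alpha(z_l)\, .
\ee
The sum is bounded, continuous, and nondecreasing, so $\mathcal M$ maps $\mathcal X$ into itself. Lemma 3(a,b), applied with $f=D=0$ to the difference of two spin solutions, gives $\|\mathcal M(z_0)-\mathcal M(\tilde z_0)\|\le\kappa\|z_0-\tilde z_0\|$. By Banach's theorem, $\mathcal M$ has a unique fixed point. This proves existence and uniqueness for Eq.~\eqref{eq_torus}.

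\subsubsection*{Continuity and string densities}
We have $\partial_{\alpha_l}N_l^\alpha=n_l-\ell_lN_l'$, whose modulus is at most $n\|\vartheta_l\|$. The difference of the solutions at $\alpha$ and $\tilde\alpha$ thus satisfies the hypotheses of Lemma 3(c), with $f=0$ and $e_l=N_l^\alpha(\tilde z_l)-N_l^{\tilde\alpha}(\tilde z_l)$. Therefore
\be
\|z_j-\tilde z_j\|\le\Big(\frac1{1-\kappa}+2j\Big)\,n\sum_{l\ge1}\|\vartheta_l\|\,\text{dist}(\alpha_l-\tilde\alpha_l,\mathbb Z)\, ,\qquad j\ge0\, .
\ee
This is continuity in the product topology of the torus, and it completes the proof of part (i).

The limits $z_j^\pm=z_j(\pm\infty)$, for $j\ge1$, exist by monotonicity. They solve
\be
z_j^\pm=Q_0^\pm-\sum_{l\ge1}[2\min(j,l)-\delta_{jl}]\,N_l^\alpha(z_l^\pm)\, ,\qquad Q_0^-=0\, ,\quad Q_0^+=n\, .
\ee
Since $\ell_j=n-\sum_l[2\min(j,l)-\delta_{jl}]n_l$, the sequence $z_j^-+\ell_j$ solves the same system as $z_j^+$. By Lemma 3(a), applied to constant functions,
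\be\label{eq_zone}
z_j^+=z_j^-+\ell_j\, .
\ee
Hence $\int\dd\lambda\,\varrho_j=n_j$ at every point of the torus.

\section{Equivalence with the GHD equation}
\label{sec_equiv}

To include discontinuous fillings such as Fermi seas, we work with weak solutions. A solution is a weakly continuous family of states, together with measurable fields $u_j$, such that:
\begin{enumerate}
\item Equation~\eqref{eq_u} holds for almost every $t$, and Eq.~\eqref{eq_GHD} holds in the sense of distributions.
\item Every $n_j$, $j\ge0$, is constant.
\item On bounded time intervals, $\sup_t\|u_j\|=O(1+j)$ and $\sum_jj\sup_t\|\vartheta_j\|<\infty$.
\end{enumerate}

The second condition is the weak form of the periodic boundary condition. To check this, suppose that $\vartheta_j(+\infty)=\vartheta_j(-\infty)$ for $j\ge1$, and let $U_j=\limsup_{|\lambda|\to\infty}|u_j(\lambda)-u_j(-\lambda)|$. Since $\vartheta_0u_0$ is integrable, Lemma 2 gives $2U_j\le U_{j-1}+U_{j+1}$, with $U_0=0$ and $U_j=o(j)$. By Lemma 1, $U_j=0$. The fluxes $\vartheta_ju_j$ at the two ends thus agree, and $n_j$ is conserved. For $j=0$, conservation follows from the integrability of the flux.

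\subsubsection*{Existence}
As shown in the main text, Eq.~\eqref{eq_ansatz} solves Eq.~\eqref{eq_fixed}, with $\zeta_0\in\mathcal X$ and $\|\zeta_j\|=O(j)$. By Eqs.~\eqref{eq_decoupled} and~\eqref{eq_matter}, each $\zeta_j-\delta_{j0}\lambda/2\pi$ is a convolution of $s$ with a bounded function. It is therefore smooth in $\lambda$, with bounded derivatives.

Differentiating Eq.~\eqref{eq_fixed} in $\lambda$ shows that $\rho_j=\partial_\lambda N_j(\zeta_j)$ is a state, with $\rt_j=\partial_\lambda\zeta_j\ge0$ and $\vartheta_j=N_j'(\zeta_j)$. By Eq.~\eqref{eq_zone}, it has the same $n_j$ and the same $\|\vartheta_j\|$ as the initial state. In particular, $\rt_j>0$.

Apply Lemma 3 to $w_j=\zeta_j(\cdot,t')-\zeta_j(\cdot,t)$, with $f=-F(t'-t)/2\pi$ and $D=0$. It shows that $\zeta_j$ is Lipschitz in time, and that $u_j=-\partial_t\zeta_j$ obeys
\be
\|u_j\|\le\frac{F}{2\pi}\Big(j+\frac1{1-\kappa}\Big)\, .
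\ee
Since $\partial_\lambda\zeta_j>0$, the points $(\lambda,t)$ at which $N_j$ is not differentiable at $\zeta_j(\lambda,t)$ form a null set. Hence $\partial_tN_j(\zeta_j)=-\vartheta_ju_j$ almost everywhere. The time derivative of Eq.~\eqref{eq_fixed} is then Eq.~\eqref{eq_u}, where the series converges uniformly by Eq.~\eqref{eq_assume}. The equality of the mixed distributional derivatives of $N_j(\zeta_j)$ is Eq.~\eqref{eq_GHD}.

\subsubsection*{Uniqueness}
Take any solution with the given initial state, and define
\be
Q_j(\lambda,t)=Q_j(\lambda,0)-\int_0^t\dd t'\,\vartheta_ju_j\, ,\qquad\zeta_j=\frac{\delta_{j0}\lambda-jFt}{2\pi}+\sum_{l\ge0}K_{jl}*Q_l\, .
\ee
The third condition gives $\sum_l\|Q_l\|<\infty$, and Eq.~\eqref{eq_GHD} gives $\partial_\lambda Q_j=\rho_j$. By Eqs.~\eqref{eq_rt} and~\eqref{eq_u}, $\partial_\lambda\zeta_j=\rt_j>0$ and $\partial_t\zeta_j=-u_j$. Thus $Q_j$ and $\zeta_j$ are Lipschitz on bounded time intervals.

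At each time, define $\tilde N_j$ by $\tilde N_j(\zeta_j(\lambda,t),t)=Q_j(\lambda,t)$. For $j\ge1$, the ranges of $\zeta_j$ and $Q_j$ have the constant lengths $\ell_j$ and $n_j$. We can therefore extend $\tilde N_j$ continuously to all $z$ by $\tilde N_j(z+\ell_j,t)=\tilde N_j(z,t)+n_j$. The function $\tilde N_j$ has slope in $[0,1]$ as a function of $z$. It is also Lipschitz in time, because for $z=\zeta_j(\lambda,t)$
\be
|\tilde N_j(z,t)-\tilde N_j(z,t')|\le|Q_j(\lambda,t)-Q_j(\lambda,t')|+|\zeta_j(\lambda,t')-\zeta_j(\lambda,t)|\, ,
\ee
and this bound extends to all $z$ by periodicity and continuity.

At fixed $t$, the map $\lambda\mapsto\zeta_j$ is a diffeomorphism onto its range, so the chain rule holds almost everywhere. The $\lambda$-derivative of $\tilde N_j(\zeta_j,t)=Q_j$ gives $\partial_z\tilde N_j=\vartheta_j$. The $t$-derivative gives $\partial_t\tilde N_j-\vartheta_ju_j=-\vartheta_ju_j$. Hence $\partial_t\tilde N_j=0$ almost everywhere, and $\tilde N_j(z,t)=N_j(z)$.

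It follows that $\zeta$ solves Eq.~\eqref{eq_fixed}, with $\zeta_0\in\mathcal X$ and $\|\zeta_j\|=O(j)$. By Eq.~\eqref{eq_secant} and Lemma 3 with $f=D=0$, it coincides with the solution~\eqref{eq_ansatz}. This completes the proof of part (ii). \hfill$\square$

\end{document}
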